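\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\s{\sigma}
\def\t{\tau}
\def\d{\partial}
\def\eps{\varepsilon}
\def\Aut{\mathrm{Aut}}
\def\TAut{\mathrm{TAut}}
\def\ad{\mathrm{ad}}
\def\tr{\mathrm{tr}}
\def\ct{\mathrm{ct}}
\def\ldeg{\mathrm{ldeg}}
\def\Proof{{\sl Proof.}\ }

\title{Tame automorphisms of free metabelian Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all tame automorphisms of the free metabelian Lie algebra $M_n$ of rank $n\geq 4$ over an arbitrary field $K$. The tame $\mathrm{IA}$-automorphisms form the kernel of an explicit homomorphism from the group of all $\mathrm{IA}$-automorphisms onto a vector space. This space is $\Lambda^2K^n$, except in rank $4$ and characteristic $3$, where it is $\Lambda^2K^4\oplus K^5$.

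It follows that an exponential automorphism $\exp(\ad\,z)$ is tame if and only if $(n-1)z_2=0$, where $z_2$ is the quadratic component of $z$. We also describe the tame Chein automorphisms and the stably tame automorphisms, and prove that all primitive elements of $M_n$ are tame.
\end{abstract}

\maketitle

\noindent {\bf Mathematics Subject Classification (2020):} 17B40, 17B01, 17B30, 19B99.

\noindent {\bf Key words:} Tame automorphism, free metabelian Lie algebra, Dieudonn\'e determinant.

\tableofcontents

\section{Introduction}

An automorphism of a free algebra is called tame if it is a product of elementary automorphisms, and wild otherwise. Polynomial algebras in two variables have no wild automorphisms \cite{Jung,Kulk}, whereas in three variables and characteristic zero the Nagata automorphism is wild \cite{SU04}, although it is stably tame \cite{Smith}. By a theorem of Cohn \cite{Cohn64}, free Lie algebras of finite rank have only tame automorphisms. Hence an automorphism of a relatively free Lie algebra is tame exactly when it lifts to the free Lie algebra.

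For free metabelian groups the corresponding question is settled. Non-tame automorphisms exist in rank $3$ (Chein \cite{Chein}) and do not exist in rank $n\geq 4$ (Bachmuth and Mochizuki \cite{BM85}, Roman'kov \cite{Romankov85}).

Let $M_n$ be the free metabelian Lie algebra on $x_1,\ldots,x_n$ over a field $K$. Wild automorphisms of $M_3$ were found in \cite{Drensky92,Romankov08}, and $M_3$ even has non-tame primitive elements \cite{KR}. For $n\geq 4$ and characteristic zero, Bryant and Drensky \cite{BD93-2} showed that the tame automorphisms are dense in the power series topology. The proofs of wildness for $n\geq 4$ proposed in \cite{BN,OE} turned out to be wrong \cite{U24}.

The present state of the problem is due to three papers by Umirbaev. Call the case $n=4$, $\mathrm{char}\,K=3$ {\em exceptional}. It is proved in \cite{AutoI} that for $n\geq 4$, outside the exceptional case, the Chein automorphisms of lower degree $\geq 4$ and the exponential automorphisms of lower degree $\geq 5$ are tame. By \cite{AutoII}, the Chein automorphisms generate $\Aut(M_n)$ for all $n\geq 4$ and all $K$. Finally, by \cite{Wild}, the cubic Chein automorphism
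\begin{equation}\label{tau}
\t=(x_1+[[x_2,x_3],x_1],x_2,\ldots,x_n)
\end{equation}
is wild for all $n\geq 3$. So the tame automorphisms form a proper subgroup. These results do not say how large this subgroup is, or how to recognize its elements.

We answer both questions for every $n\geq 4$ and every field. Let $G$ be the group of $\mathrm{IA}$-automorphisms of $M_n$ and let $T$ be its subgroup of tame automorphisms. We prove that $T$ is normal in $G$ and that
\[
G/T\simeq
\begin{cases}
\Lambda^2K^n & \text{outside the exceptional case},\\
\Lambda^2K^4\oplus K^5 & \text{in the exceptional case}.
\end{cases}
\]
The isomorphism is given by closed formulas, so tameness is decidable (Theorem \ref{main}).

Both tameness theorems of \cite{AutoI} now take their final form. The automorphism $\exp(\ad\,z)$ is tame if and only if $(n-1)z_2=0$, where $z_2$ is the quadratic component of $z$. Thus lower degree $\geq 4$ always suffices, and all exponential automorphisms are tame when $\mathrm{char}\,K$ divides $n-1$. For Chein automorphisms, on the other hand, the restriction on the characteristic in \cite{AutoI} is necessary: the automorphism
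\[
(x_1+[[[x_2,x_3],x_1],x_4],x_2,x_3,x_4)
\]
of $M_4$ is wild in characteristic $3$. We also show that any $n-2$ components of an automorphism are components of a tame automorphism.

Section 2 fixes the notation and recalls the results of \cite{AutoI,AutoII} that we use. Section 3 constructs a homomorphism $\chi:G\to\Lambda^2K^n$, and Section 4 finds generators of its kernel. The five additional invariants of the exceptional case are constructed in Section 5. The main theorem and its corollaries are collected in Section 6.

\section{Automorphisms of $M_n$}

We follow the conventions of \cite{AutoI}. Let $M_n=L_1\oplus L_2\oplus\ldots$ be the grading by degree and $M_n'=[M_n,M_n]$. Note that $L_2\simeq\Lambda^2K^n$. The {\em lower degree} $\ldeg$ of an element of a graded algebra is the least degree of its nonzero homogeneous components, and $\ldeg(0)=\infty$.

We write $\phi=(f_1,\ldots,f_n)$ if $\phi(x_i)=f_i$, and we put $\phi\psi=\phi\circ\psi$, $\phi^\psi=\psi\phi\psi^{-1}$, and $[\phi,\psi]=\phi\psi\phi^{-1}\psi^{-1}$. An automorphism moving only one variable $x_i$ is a {\em Chein automorphism}. It is {\em elementary} if it sends $x_i$ to $\g x_i+f$ with $0\neq \g\in K$ and $f$ free of $x_i$. The elementary automorphisms generate the group $\TAut(M_n)$ of {\em tame} automorphisms. The {\em exponential} automorphisms are
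\[
\exp(\ad\,z)=(x_1+[z,x_1],\ldots,x_n+[z,x_n]),\quad z\in M_n'.
\]

Let $G$ be the group of {\em $\mathrm{IA}$-automorphisms}, that is, of automorphisms that are identical modulo $M_n'$, and let $T=G\cap\TAut(M_n)$. The lower degree of $\phi\in G$ is the minimum of $\ldeg(f_i-x_i)$. Every automorphism is uniquely written as $\a\phi$ with $\a\in GL_n(K)$ and $\phi\in G$, and it is tame if and only if $\phi\in T$.

The ideal $M_n'$ is a module over $U=K[y_1,\ldots,y_n]$ with $my_i=[m,x_i]$. Let $e_1,\ldots,e_n$ be the columns and $\eps_1,\ldots,\eps_n$ the rows of the identity matrix $I$, and let $Y=(y_1,\ldots,y_n)$. The column $\d(f)$ of Fox derivatives is linear in $f$ and is determined by $\d(x_i)=e_i$ and $\d([x_i,x_j]a)=(e_iy_j-e_jy_i)a$, $a\in U$. The map $\d$ identifies $M_n'$ with the module of columns $m$ such that $Ym=0$ \cite[Section 3]{AutoI}. Accordingly we write
\[
c_{ij}=[x_i,x_j]=e_iy_j-e_jy_i .
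\]
Degrees of elements of $M_n'$ always refer to $M_n$, so $c_{ij}$ has degree $2$. The Jacobi identity reads
\begin{equation}\label{jacobi}
c_{jk}y_i=c_{ik}y_j-c_{ij}y_k .
\end{equation}

The Jacobian matrix $J(\phi)=[\d(f_1)\ \ldots\ \d(f_n)]$ identifies $G$ with the group of all $g\in SL_n(U)$ such that $Yg=Y$ \cite[Lemma 5]{AutoII}. For example, $\exp(\ad\,z)=I+zY$. Conjugation by $\a\in GL_n(K)$ becomes the action $\a\cdot X=\a X^\a\a^{-1}$ on matrices, where $X^\a$ is obtained by applying the substitution $\a$ to $y_1,\ldots,y_n$.

We regard linear forms on $L_1$ as constant rows. For a nonzero form $\lambda$ and $m\in M_n'$ with $\lambda m=0$ put
\[
C_\lambda(m)=I+m\lambda,\qquad C_i(m)=C_{\eps_i}(m).
\]
This automorphism sends $v\in L_1$ to $v+\lambda(v)m$, and $C_\lambda(m)^\a=C_{\lambda\a^{-1}}(\a(m))$. The condition $\lambda m=0$ means that $m$ lies in the ideal generated by $[\ker\lambda,\ker\lambda]$, and the $C_i(m)$ are exactly the Chein automorphisms in $G$ \cite[Lemma 3]{AutoI}. Multiplying matrices, we get $C_\lambda(m)C_\lambda(m')=C_\lambda(m+m')$ and
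\begin{equation}\label{comm}
[C_\mu(m'),C_\lambda(m)]=C_\lambda\big(m'(\mu m)\big)\quad\text{if }\lambda m'=0 .
\end{equation}
The group $T$ is generated by the linear conjugates of the elementary $\mathrm{IA}$-automorphisms, that is, by those $C_\lambda(m)$ for which $m$ lies in the subalgebra generated by $\ker\lambda$. We call them the {\em standard generators} of $T$.

Let $Q_\lambda$ be the group of all $C_\lambda(m)$ with $\ldeg(m)\geq 4$, and let $Q_i=Q_{\eps_i}$. We use the following two theorems of Umirbaev. In both of them $n\geq 4$.

\smallskip
(A) \cite[Theorem 1]{AutoI} {\em Outside the exceptional case, $Q_\lambda\subseteq T$ for all $\lambda$.}

(B) \cite{AutoII} {\em Over any field, every automorphism of $M_n$ is a product of Chein automorphisms. Equivalently, $G$ is generated by all $C_\lambda(m)$.}

\section{A determinant invariant}

In this section $n\geq 2$ and $K$ is arbitrary. Embed $F=K(y_1,\ldots,y_n)$ in the field $K((y_1^{-1}))\ldots((y_n^{-1}))$, and let $\ct(a)\in K$ be the constant term of the expansion of $a\in F$. It can be computed by Euclidean division with respect to $y_n,\ldots,y_1$ in turn. If $a\in U$, then $\ct(a)=a(0)$.

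Let $\phi=(f_1,\ldots,f_n)\in G$ and $J=J(\phi)$. Since $J(0)=I$, the leading principal minors of $J$ are nonzero. Hence there is a unique decomposition $J=J_-J_+$ over $F$ with $J_-$ lower unitriangular and $J_+$ upper triangular. Expand the cubic component of $f_i$ as an associative polynomial, take the coefficient of the word $x_ix_rx_s$, and let $\kappa_{rs}$ be the sum of these coefficients over all $i$. Define
\begin{equation}\label{chi}
\chi(\phi)=\sum_{r<s}\left(\ct\,\tr\Big(J^{-1}\frac{\d J_-}{\d y_r}\frac{\d J_+}{\d y_s}\Big)-\kappa_{rs}\right)[x_r,x_s]\in L_2 .
\end{equation}

We shall interpret $\chi$ as a determinant of a noncommutative Jacobian matrix. Traces of such matrices were used as obstructions to tameness by Bryant and Drensky \cite{BD93-1}. The wildness of $\t$ was obtained in \cite{Wild} from a refined trace condition for matrices congruent to $I$ modulo commutators, and $\chi$ extends that obstruction to all of $G$. Dieudonn\'e determinants also appear in \cite{OE}, but no result of that paper is used here.

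Fix $r<s$. Let $R_{rs}=F\oplus F\hbar$ with the multiplication
\[
(a+b\hbar)*(a'+b'\hbar)=aa'+\Big(ab'+ba'+\frac{\d a}{\d y_r}\frac{\d a'}{\d y_s}\Big)\hbar .
\]
By the Leibniz rule this is an associative $K$-algebra. It is local, with radical $F\hbar$ and residue field $F$.

\begin{lemma}\label{l1}
For every $k$ there is a homomorphism $\nu:GL_k(R_{rs})\to (K,+)$ whose value on a triangular matrix with diagonal entries $a_i+b_i\hbar$ is $\sum_i\ct(b_i/a_i)$.
\end{lemma}
\Proof Order the Laurent monomials lexicographically with $y_n\succ\ldots\succ y_1\succ 1$. The greatest monomial in the expansion of a quotient of polynomials is the quotient of their leading monomials. Therefore all monomials of $a^{-1}\d a/\d y_r$ are $\preceq y_r^{-1}$ for $0\neq a\in U$, and then also for $0\neq a\in F$. It follows that
\[
\ct\Big(\frac{1}{aa'}\frac{\d a}{\d y_r}\frac{\d a'}{\d y_s}\Big)=0,
\]
which means that $a+b\hbar\mapsto\ct(b/a)$ is a homomorphism $R_{rs}^*\to K$.

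For a local ring $R$ with infinite residue field, the Dieudonn\'e determinant is a homomorphism $GL_k(R)\to R^*/[R^*,R^*]$ that is trivial on elementary matrices and sends a diagonal matrix to the product of its diagonal entries (see \cite[Section 2.2]{Rosenberg} or \cite{Vaserstein}). The composition of these two homomorphisms is $\nu$. $\Box$

\smallskip
Let $\mathcal A=K\langle x_1,\ldots,x_n\rangle$ be the free associative algebra and $\mathcal I$ its commutator ideal. Then $\mathcal A/\mathcal I=U$, and the lowest component of $\mathcal I$ is $L_2$. Let $\pi_{rs}:\mathcal A\to R_{rs}$ be the homomorphism with $x_i\mapsto y_i$. For $f\in\mathcal A$ we have $\pi_{rs}(f)=\bar f+f'\hbar$, where $\bar f$ is the image of $f$ in $U$, $f'\in U$, and $f'(0)$ is the coefficient of the word $x_rx_s$ in $f$. For a square matrix $X$ over $\mathcal A$ with $\det\bar X=1$ put
\[
\Delta(X)=\sum_{r<s}\nu(\pi_{rs}(X))[x_r,x_s].
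\]
Then $\Delta(XX')=\Delta(X)+\Delta(X')$, and $\Delta$ vanishes on elementary matrices. It is not changed by conjugation by a constant matrix, or by passing from $X$ to $\mathrm{diag}(X,1)$.

\begin{lemma}\label{l2}
$(a)$ If $B$ is a matrix over $\mathcal I$, then $\Delta(I+B)$ is the quadratic component of $\tr(B)$.

$(b)$ If $B'$ is a matrix over $\mathcal I$ with entries of lower degree $\geq 3$, then $\Delta(X+B')=\Delta(X)$.

$(c)$ If $\psi$ is an endomorphism of $\mathcal A$ without constant terms and $\a$ is its linear part, then $\Delta(\psi(X))=\a(\Delta(X))$.
\end{lemma}
\Proof We have $\pi_{rs}(I+B)=I+B_1\hbar$ for a matrix $B_1$ over $U$. This is the product of its diagonal part and elementary matrices, so $\nu(I+B_1\hbar)=\tr\,B_1(0)$. The last number is the coefficient of $x_rx_s$ in $\tr(B)$, and $(a)$ follows.

We may assume that $X$ has order $k\geq 3$. By Suslin's theorem \cite{Suslin}, $SL_k(U)$ is generated by elementary matrices. Lifting them to $\mathcal A$, we get $X=E(I+B)$, where $E$ is a product of elementary matrices and $B$ is a matrix over $\mathcal I$. Then
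\[
X+B'=E(I+B+E^{-1}B'),\qquad \psi(X)=\psi(E)(I+\psi(B)),
\]
and $(a)$ implies $(b)$ and $(c)$. $\Box$

\begin{theorem}\label{t1}
The map $\chi:G\to L_2$ is a homomorphism with the following properties.

$(a)$ $\chi(\phi^\a)=\a(\chi(\phi))$ for $\a\in GL_n(K)$, and $\chi(\phi)$ does not change if we add new variables fixed by $\phi$.

$(b)$ $\chi(C_1(c_{23}a))=\g[x_2,x_3]$, where $\g$ is the coefficient of the monomial $y_1$ in $a$. In particular, $\chi$ vanishes on $T$ and on all $Q_\lambda$.

$(c)$ $\chi(\exp(\ad\,z))=(n-1)z_2$, where $z_2$ is the quadratic component of $z$.
\end{theorem}
\Proof Let $\mathcal L\subseteq\mathcal A$ be the free Lie algebra on $x_1,\ldots,x_n$, so that $M_n=\mathcal L/\mathcal L''$. For $f\in\mathcal L$ define $\d_i(f)\in\mathcal A$ by $f=\sum_i x_i\d_i(f)$. Then
\begin{equation}\label{fox}
\d_i([u,v])=\d_i(u)v-\d_i(v)u .
\end{equation}
Lift $\phi\in G$ to an endomorphism $\hat\phi=(\hat f_1,\ldots,\hat f_n)$ of $\mathcal L$ and put $\hat J(\hat\phi)=[\d_i(\hat f_j)]$. The image of this matrix over $U$ is $J=J(\phi)$. We claim that
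\begin{equation}\label{det}
\chi(\phi)=-\Delta(\hat J(\hat\phi)).
\end{equation}
Indeed, $\pi_{rs}(\hat J(\hat\phi))=J+J'\hbar$, where $J'$ is polynomial and $\tr\,J'(0)=\kappa_{rs}$. Put $P=\frac{\d J_-}{\d y_r}\frac{\d J_+}{\d y_s}$. Then $J_-*J_+=J+P\hbar$ and
\[
J+J'\hbar=J_-*J_+*\big(I+J^{-1}(J'-P)\hbar\big).
\]
By Lemma \ref{l1}, $\nu(J_\pm)=0$, and the value of $\nu$ on the last factor is
\[
\ct\,\tr(J^{-1}J')-\ct\,\tr(J^{-1}P)=\kappa_{rs}-\ct\,\tr(J^{-1}P).
\]
This proves (\ref{det}) for every lift $\hat\phi$.

The chain rule $\hat J(\hat\phi\hat\psi)=\hat J(\hat\phi)\,\hat\phi(\hat J(\hat\psi))$ and Lemma \ref{l2}$(c)$ show that $\chi$ is a homomorphism. They also give the first part of $(a)$, since $\hat J(\a\hat\phi\a^{-1})$ is conjugate to $\a(\hat J(\hat\phi))$ by a constant matrix. The second part of $(a)$ is clear from (\ref{chi}).

For $(b)$, lift $c_{23}a$ to a linear combination $\hat m$ of commutators of the form $[\ldots[[x_2,x_3],x_{i_1}],\ldots,x_{i_k}]$. By (\ref{fox}), $\d_1(\hat m)$ lies in $\mathcal I$ and has quadratic component $-\g[x_2,x_3]$. The matrix $\hat J$ is triangular with diagonal $(1+\d_1(\hat m),1,\ldots,1)$, so Lemmas \ref{l1} and \ref{l2}$(a)$ give the stated value. The vanishing on $T$ and $Q_\lambda$ follows from $(a)$.

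For $(c)$, lift $z$ to an element of $\mathcal L'$, again denoted by $z$. Let $d$ be the column with entries $\d_i(z)$ and $x=(x_1,\ldots,x_n)$, so that $xd=z$. By (\ref{fox}), $\hat J=I+dx-zI$. Lemma \ref{l2}$(b)$ allows us to replace this matrix by $(I+dx)(I-zI)$. Elementary transformations reduce $\left[\begin{smallmatrix}I&-d\\ x&1\end{smallmatrix}\right]$ both to $\mathrm{diag}(I+dx,1)$ and to $\mathrm{diag}(I,1+z)$. Hence $\Delta(I+dx)=z_2$, while $\Delta(I-zI)=-nz_2$. $\Box$

\section{Chein automorphisms}

In this section $n\geq 4$. Let $H$ be the subgroup of $G$ generated by $T$ and all $Q_\lambda$. It is invariant under linear conjugation. Our aim is to prove that $H=\ker\chi$.

Outside the exceptional case $H=T$ by (A). In the exceptional case we put, for $\g=(\g_0,\ldots,\g_4)\in K^5$,
\[
S(\g)=C_1\big(\g_0c_{23}y_1^2y_4+\g_1c_{23}y_1y_4+(\g_2c_{34}+\g_3c_{42}+\g_4c_{23})y_1^2\big).
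\]

\begin{lemma}\label{l3}
Let $n=4$ and $\mathrm{char}\,K=3$. Then

$(a)$ every element of $Q_1$ belongs to $S(\g)T$ for some $\g\in K^5$;

$(b)$ $T$ is normal in $H$, and $H=Q_\mu T$ for every nonzero form $\mu$.
\end{lemma}
\Proof $(a)$ Let $N=N_1\oplus N_2\oplus\ldots$ be the subalgebra generated by $x_2,x_3,x_4$. The group $Q_1$ is generated by the groups $C_1(N_ry_1^s)$ with $r\geq 2$, $s\geq 0$, and $r+s\geq 4$.

We start as in the proof of \cite[Theorem 1]{AutoI}. If $\{i,j,k\}=\{2,3,4\}$ and $b\in K[y_2,y_3,y_4]$, then by (\ref{comm})
\begin{equation}\label{e1}
C_1(c_{ij}y_jy_1^sb)=[C_k(c_{ij}y_1^s),C_1(c_{kj}b)]\in T .
\end{equation}
Since $c_{ij}y_k^2=c_{ik}y_ky_j-c_{jk}y_ky_i$, the elements of the form $c_{ij}y_jb$ span $N_r$ for $r\geq 4$. Thus
\begin{equation}\label{e2}
C_1(N_ry_1^s)\subseteq T\quad\text{for } r\geq 4 .
\end{equation}
By (\ref{e1}) and linear conjugation, $C_1([[u,v],v]y_1^s)\in T$ for all $u,v\in N_1$. The sums of the elements $[[u,v],v]$ form a subspace of $N_3$ containing all $c_{ij}y_j$ and also $c_{23}y_4+c_{24}y_3$ (take $u=x_2$, $v=x_3+x_4$). Together with $c_{23}y_4$ it spans $N_3$. Therefore
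\begin{equation}\label{e3}
C_1(N_3y_1^s)\subseteq C_1(Kc_{23}y_1^sy_4)\,T .
\end{equation}

Let $W$ be the set of pairs $(a,b)$ of elements of $K[y_1,y_4]$ such that
\[
C_1(c_{23}a)C_4(c_{23}b)=I+c_{23}(a\eps_1+b\eps_4)\in T .
\]
The two factors commute. The set $W$ is an additive group, and rescaling $x_2$ shows that it is a vector space. It contains $(y_4^r,0)$ for all $r$ and, by (\ref{e2}), $(y_1^sy_4^r,0)$ for $r\geq 2$. By symmetry it contains $(0,y_1^r)$ for all $r$ and $(0,y_1^ry_4^s)$ for $r\geq 2$.

Conjugation by $(x_1,x_2,x_3,x_4+tx_1)$ takes the pair $(y_1^{s-2}y_4^2,0)$, $s\geq 2$, to
\[
y_1^{s-2}(y_4+ty_1)^2\,(1,-t)\in W .
\]
The coefficients of $t^0$ and $t^3$ lie in $W$. Taking $t=\pm1$, we see that the other two coefficients lie in $W$ as well. In characteristic $3$ this gives
\begin{equation}\label{e4}
(y_1^{s-1}y_4,\ y_1^{s-2}y_4^2)\in W,\qquad (y_1^s,\ y_1^{s-1}y_4)\in W\qquad (s\geq 2).
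\end{equation}
Hence $(y_1^sy_4,0)$ and $(y_1^s,0)$ belong to $W$ for $s\geq 3$. Using (\ref{e3}) and permutations of $x_2,x_3,x_4$, we find that $C_1(N_3y_1^s)$ and $C_1(N_2y_1^s)$ lie in $T$ for $s\geq 3$. Also $C_1(N)\cap Q_1\subseteq T$ trivially. Only $N_3y_1^2$, $N_3y_1$, and $N_2y_1^2$ remain, and (\ref{e3}) gives $(a)$.

$(b)$ By (\ref{e4}), $C_1(tc_{23}y_1^2)\in C_4(-tc_{23}y_1y_4)T$ for $t\in K$. So $(a)$ implies that $H$ is generated by $T$ and the linear conjugates of
\[
\s_s=C_1(c_{23}y_1^sy_4),\quad s=1,2 .
\]
We claim that the coset $\s_sT$ meets $Q_\mu$ for every $\mu$. This is clear if $\mu$ is proportional to $\eps_1$. Otherwise choose a basis $x_1',\ldots,x_4'$ of $L_1$ whose first and fourth coordinate forms are $\eps_1$ and $\mu$, and mark by primes the objects related to this basis. Then $x_2',x_3',x_4'$ generate $N$ and $x_1-x_1'\in N_1$. Expanding $y_1^s$ in powers of $y_1'$ and applying (\ref{e2}), (\ref{e3}), and (\ref{e4}) in the new basis, we get, for some $t\in K$,
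\[
\s_sT=C_{\eps_1}\big(tc_{23}'(y_1')^sy_4'\big)T=C_\mu\big(-tc_{23}'(y_1')^{s-1}(y_4')^2\big)T .
\]
This proves the claim.

A standard generator $C_\mu(m)$ of $T$ commutes with $Q_\mu$, so $C_\mu(m)\s_sT=\s_sT$. Thus $\s_s^{-1}T\s_s\subseteq T$. The same holds for all linear conjugates of $\s_s$, among which is $\s_s^{-1}$. Hence $T$ is normal in $H$. By the claim, the image of $Q_\mu$ contains generators of $H/T$. $\Box$

\smallskip
The next lemma deals with the only commutator that will not be covered by (\ref{comm}). Its proof uses the automorphisms $A(h,g)$ and the conjugation technique of \cite[Section 5]{AutoI}. Recall that $\t=C_1(c_{23}y_1)$.

\begin{lemma}\label{l4}
Let $n=4$ and let $K$ be arbitrary. Then $\t^{-1}C_2(hc_{14})\t\in H$ for all $h\in K$.
\end{lemma}
\Proof Fix $h\in K$. For $g\in U$ put
\[
v(g)=c_{14}+c_{24}g,\qquad \rho(g)=g\eps_1-\eps_2,\qquad A(h,g)=I+hv(g)\rho(g).
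\]
Note that $\rho(g)v(g)=\rho(g)c_{34}=0$ and $A(h,0)=C_2(-hc_{14})\in T$. Let $\phi=C_1(c_{23}a)$ with $a\in U$. By (\ref{jacobi}), $\phi\, v(0)=v(y_3a)-c_{34}y_2a$. Also $\rho(0)\phi^{-1}=\rho(y_3a)$. Consequently,
\begin{equation}\label{e5}
A(h,0)^\phi=A(h,y_3a)\,C_1(-hc_{34}y_2y_3a^2)\,C_2(hc_{34}y_2a).
\end{equation}

Let $\Omega$ be the set of $g\in U$ with $\ldeg(g)\geq 2$ and $A(h,g)\in H$. Taking $a=y_2$ in (\ref{e5}), we get $y_2y_3\in\Omega$.

Let $g\in\Omega$, $j\in\{1,2\}$, and $t\in K$. If $\b$ is the linear automorphism $x_3\mapsto x_3+tx_j$, then
\[
A(h,g)^\b=A(h,g^\b)\,C_3\big(-th\,v(g^\b)r_j\big),\qquad r_1=g^\b,\quad r_2=-1 .
\]
If $\b$ is the linear automorphism $x_j\mapsto x_j+tx_3$, then
\[
A(h,g)^\b=A(h,g^\b)\,C_1(thc_{34}s_jg^\b)\,C_2(-thc_{34}s_j),\qquad s_1=1,\quad s_2=g^\b .
\]
The Chein factors on the right have no cubic terms, so they belong to $H$. Thus $g^\b\in\Omega$ in both cases. These substitutions generate the group $SL_3(K)$ acting on $y_1,y_2,y_3$. Therefore $-y_1y_3\in\Omega$. Now (\ref{e5}) with $a=-y_1$ gives $\t^{-1}C_2(-hc_{14})\t\in H$. $\Box$

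\begin{theorem}\label{t2}
Let $n\geq 4$ and let $K$ be arbitrary. Then $\chi$ is surjective and $\ker\chi=H$.
\end{theorem}
\Proof {\em Step 1.} For $u,v\in L_1$ choose a form $\lambda$ and $w\in L_1$ with $\lambda(u)=\lambda(v)=0$ and $\lambda(w)=1$. We show that the left coset
\[
\langle u,v\rangle=C_\lambda([[u,v],w])H
\]
depends only on $[u,v]$. We may assume that $[u,v]\neq 0$. Replacing $w$ by $w'$ multiplies the representative by $C_\lambda([[u,v],w'-w])\in T$. If $\lambda'$ is another admissible form not proportional to $\lambda$, choose $w$ with $\lambda(w)=\lambda'(w)=1$. For $m=[[u,v],w]$ we have
\[
C_{\lambda'}(m)^{-1}C_\lambda(m)=C_{\lambda-\lambda'}(m)\in T,
\]
because $\lambda-\lambda'$ vanishes on $u,v,w$. Two proportional forms can be compared with a third one, since $n-2\geq 2$.

{\em Step 2.} We show that $e\langle u,v\rangle=\langle u,v\rangle$ for all $e\in H$. Again let $[u,v]\neq0$. The elements $e\in H$ with this property form a subgroup $\Sigma$. If $\mu(u)=\mu(v)=0$, then any $C_\mu(m)\in H$ commutes with a representative of $\langle u,v\rangle$ and so lies in $\Sigma$. In particular, $Q_\mu\subseteq\Sigma$ for such $\mu$. We have $H=Q_\mu T$ by (A) and Lemma \ref{l3}. It remains to consider the standard generators $e=C_\mu(m)$ of $T$ for which $\mu$ does not vanish on $Ku+Kv$.

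Changing the basis, we may assume that $[u,v]=[x_2,x_3]$ and $\mu=\eps_2$. By additivity we may also assume that
\[
e=C_2(c_{jk}a),\quad j,k\neq 2,
\]
where $a$ is a scalar multiple of a monomial free of $y_2$.

{\em Case 1.} There is an index $i\notin\{2,3,j,k\}$. Then $\t_i=C_i(c_{23}y_i)$ represents $\langle u,v\rangle$, and (\ref{comm}) gives
\[
e\t_i=\t_i\,C_i(c_{jk}ay_3y_i)\,e\in\t_iH .
\]

{\em Case 2.} There is no such index. Then $n=4$, and we may take $e=C_2(c_{14}a)$. If $a\in K$, then $e\in\Sigma$ by Lemma \ref{l4}. Conjugation by $(x_1,x_3,-x_2,x_4)$ fixes $\t$, hence preserves $\Sigma$, and so $C_3(c_{14})\in\Sigma$ too. If $a=y_lb$ with $l\in\{1,4\}$, then
\[
e=[C_3(c_{14}),C_2(c_{3l}b)]\in\Sigma,
\]
since $C_2(c_{3l}b)\in\Sigma$ by Case 1. Finally, if $a=y_3b$, then by (\ref{jacobi}) and Case 1
\[
e=C_2(c_{13}y_4b)\,C_2(c_{34}y_1b)\in\Sigma .
\]

{\em Step 3.} By Step 2, $\phi^{-1}H\phi\subseteq H$ for every linear conjugate $\phi$ of $\t$. The set of these conjugates is closed under inversion, and by (B) it generates $G$ together with $H$. Hence $H$ is normal in $G$, and $G/H$ is generated by the elements $\langle u,v\rangle$.

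Since $n\geq 4$, any three vectors of $L_1$ lie in the kernel of a nonzero form. It follows that $\langle u,v\rangle$ is additive in each argument. Expanding $\langle u+u',v+v'\rangle$ in two ways, we see that $\langle u,v'\rangle$ commutes with $\langle u',v\rangle$. So $G/H$ is abelian, and each of its elements has the form
\[
\prod_{i<j}\langle\g_{ij}x_i,x_j\rangle,\quad \g_{ij}\in K .
\]
By Theorem \ref{t1}, $\chi$ vanishes on $H$ and sends this element to $\sum_{i<j}\g_{ij}[x_i,x_j]$. Thus $\chi$ induces an isomorphism $G/H\to L_2$. $\Box$

\section{Rank four in characteristic three}

In this section $n=4$ and $\mathrm{char}\,K=3$. We show that $S(\g)$ is wild for every $\g\neq 0$.

Grade the algebra of $4\times4$ matrices over $U$ by {\em weights} in $\mathbb Z^4$: the variable $y_i$ and the column $e_i$ have the $i$th unit vector as their weight, and the row $\eps_i$ has the opposite weight. All coordinates of the weights that occur are $\geq -1$. The derivation
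\begin{equation}\label{dk}
d_k(X)=y_k\frac{\d X}{\d y_k}+e_k\eps_kX-Xe_k\eps_k
\end{equation}
multiplies a matrix of weight $q=(q_1,\ldots,q_4)$ by $q_k$. Let
\[
\mathfrak g=\{X\mid YX=0,\ \tr(X)=0\}.
\]
This is a graded $U$-module and a Lie algebra with $\ad_X(B)=XB-BX$. It is invariant under the action of $GL_4(K)$ and under conjugation by $G$.

Let $q$ be a weight with nonnegative coordinates and $y^q=y_1^{q_1}\ldots y_4^{q_4}$. By (\ref{jacobi}), the matrices $X$ of weight $q$ with $YX=0$ are spanned by
\[
u_{ij}^q=c_{ij}\,y^qy_j^{-1}\eps_i,\qquad i\neq j,\quad q_j>0 .
\]
Each of these has trace $y^q$. So the component of $\mathfrak g$ of weight $q$ consists of their linear combinations with zero sum of coefficients. For $q=(1,1,1,1)$ we write simply $u_{ij}$.

Define $p_{ij}=p_{ji}\in\mathbb F_3\subseteq K$ by
\[
p_{12}=p_{34}=0,\qquad p_{13}=p_{24}=1,\qquad p_{14}=p_{23}=-1 .
\]
For a matrix $X$ and $\{i,j,k,l\}=\{1,2,3,4\}$, let $\xi_{ij}$ be the coefficient of $y_i^2y_ky_l$ in the $(j,i)$-entry of $X$. Put
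\[
\omega(X)=-\sum_{i\neq j}p_{ij}\xi_{ij}.
\]
Then $\omega(u_{ij})=p_{ij}$, and $\omega$ vanishes on all weights other than $(1,1,1,1)$.

\begin{lemma}\label{l5}
Let $B\in\mathfrak g$. Then

$(a)$ $\omega(\a\cdot B)=\det(\a)\,\omega(B)$ for all $\a\in GL_4(K)$;

$(b)$ $\omega(\ad_X(B))=0$ whenever $I+X=C_\lambda(m)$;

$(c)$ $\omega(gBg^{-1})=\omega(B)$ for all $g\in G$.
\end{lemma}
\Proof Let $D$ be the derivation of $M_4$ that sends $x_2$ to $x_3$ and the other generators to $0$. For $\b_t=(x_1,x_2+tx_3,x_3,x_4)$ write $\b_t\cdot B=\sum_{r\geq0}t^rD_r(B)$. Put also $X_0=c_{23}\eps_1$. For $m\in M_4'$ we have
\[
D_1(m\eps_i)=D(m)\eps_i-\delta_{i3}\,m\eps_2,\qquad
\ad_{X_0}(m\eps_i)=c_{23}(\eps_1m)\eps_i-m(\eps_ic_{23})\eps_1 .
\]
These formulas and (\ref{jacobi}) give the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
(i,j) & D_1\big(u_{ij}^{(1,2,0,1)}\big) & \ad_{X_0}\big(u_{ij}^{(2,0,0,1)}\big)\\ \hline
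(2,1) & 3u_{21}-u_{23} & u_{12}-u_{23}\\
(3,1) & 2u_{31}-u_{21}+u_{23} & u_{32}-u_{13}\\
(4,1) & 2u_{41} & u_{42}-u_{43}\\
(1,4) & 2u_{14} & u_{13}-u_{12}\\
(2,4) & 3u_{24}-u_{23} & u_{12}-u_{14}\\
(3,4) & 2u_{34}-u_{24}+u_{23} & u_{14}-u_{13}\\
(1,2) & u_{12}+u_{13} & \\
(3,2) & u_{32}+u_{23} & \\
(4,2) & u_{42}+u_{43} &
\end{array}
\]
In characteristic $3$ the value of $\omega$ on every entry of the table is $1$. The operators $D_1$ and $\ad_{X_0}$ shift weights by $(0,-1,1,0)$ and $(-1,1,1,0)$, so the table covers the only weights that they send to $(1,1,1,1)$. Since the elements of $\mathfrak g$ have zero sum of coefficients,
\begin{equation}\label{e6}
\omega(D_1(\mathfrak g))=0,\qquad \omega(\ad_{X_0}(\mathfrak g))=0 .
\end{equation}

$(a)$ It is enough to consider diagonal matrices, transpositions, and $\b_t$. The diagonal case is clear. A transposition permutes the $u_{ij}$ by permuting their indices, and it interchanges two of the three partitions of $\{1,2,3,4\}$ into pairs. Hence it replaces each $p_{ij}$ by $c-p_{ij}$ for a fixed $c\in\mathbb F_3$, and so changes the sign of $\omega$ on $\mathfrak g$.

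The operator $D_r$ shifts weights by $(0,-r,r,0)$. Therefore it preserves $\mathfrak g$, and $\omega D_r=0$ for $r\geq 3$. The identity $\b_t\b_{t'}=\b_{t+t'}$ with indeterminates $t,t'$ gives $2D_2=D_1^2$. Thus $\omega(\b_t\cdot B)=\omega(B)$ by (\ref{e6}).

$(b)$ By $(a)$ and linearity we may assume that $X=aX_0$ with $a\in U$. Then $\ad_X(B)=\ad_{X_0}(aB)$, and (\ref{e6}) applies.

$(c)$ By (B) we may assume that $g=I+X=C_\lambda(m)$. Since $X^2=0$, we have $gBg^{-1}=B+\ad_X(B)+\frac12\ad_X^2(B)$, and $(b)$ applies. $\Box$

\smallskip
Put $y_0=1$ and $d_5=d_1$. For $g\in G$ define $\theta(g)=(\theta_0(g),\ldots,\theta_4(g))\in K^5$ by
\begin{equation}\label{theta}
\theta_i(g)=\omega\big(y_i\,g^{-1}d_{i+1}(g)\big),\qquad 0\leq i\leq 4 .
\end{equation}

\begin{theorem}\label{t3}
The map $\theta:G\to K^5$ is a homomorphism, and
\begin{equation}\label{e7}
\theta_i(C_\lambda(m))=\omega(y_im\lambda).
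\end{equation}
It vanishes on $T$ and on all exponential automorphisms, and $\theta(S(\g))=\g$.
\end{theorem}
\Proof Fix $i$ and put $d=d_{i+1}$. Since $d$ commutes with multiplication by $y_i$ and is the identity in weight $(1,1,1,1)$,
\begin{equation}\label{e8}
\omega(y_id(X))=\omega(y_iX)\quad\text{for all }X .
\end{equation}
Let $g\in G$. The row $Y$ annihilates $g-I$, hence all its weight components, and so $Yg^{-1}d(g)=Yd(g)=0$. By (\ref{dk}) and $\det(g)=1$, the trace of $g^{-1}d(g)$ is zero. Thus $g^{-1}d(g)\in\mathfrak g$. The identity
\[
(gh)^{-1}d(gh)=h^{-1}\big(g^{-1}d(g)\big)h+h^{-1}d(h)
\]
and Lemma \ref{l5}$(c)$ now show that $\theta_i$ is a homomorphism.

Let $g=I+X$ with $X=m\lambda$. Applying $d$ to $X^2=0$, we get $Xd(X)=-d(X)X$. Therefore
\[
g^{-1}d(g)=d(X)-Xd(X)=d(X)-\tfrac12\ad_X(d(X)),
\]
and (\ref{e7}) follows from Lemma \ref{l5}$(b)$ and (\ref{e8}).

If $m$ is free of $x_1$ and $\deg(a)\leq 1$, then all weights in $am\eps_1$ have first coordinate $\leq 0$, so $\omega(am\eps_1)=0$. By Lemma \ref{l5}$(a)$ and (\ref{e7}), $\theta$ vanishes on all standard generators of $T$.

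The equality $\theta(S(\g))=\g$ follows from (\ref{e7}), because $\omega$ takes the value $1$ on each of
\[
c_{23}y_1^2y_4\eps_1=u_{13}-u_{12},\quad c_{34}y_1^2y_2\eps_1=u_{14}-u_{13},\quad c_{42}y_1^2y_3\eps_1=u_{12}-u_{14}.
\]

Finally, let $g=I+X$ with $X=zY\in\mathfrak g$. Then $Xd(X)=0$, and so $\theta_i(g)=\omega(y_izY)$. It suffices to show that $\omega(zY)=0$ for all $z\in M_4'$. Only the multilinear component of $z$ contributes, and by Lemma \ref{l5}$(a)$ we may take $z=c_{12}y_3y_4$. Then
\[
zY=u_{12}-u_{21}+(u_{32}-u_{31})+(u_{42}-u_{41})
\]
and $\omega(zY)=0-2+2=0$. $\Box$

\section{Tame automorphisms}

We can now prove the main result. Recall that $\chi$ and $\theta$ are given by the formulas (\ref{chi}) and (\ref{theta}).

\begin{theorem}\label{main}
Let $n\geq 4$, let $K$ be an arbitrary field, and let $\phi$ be an $\mathrm{IA}$-automorphism of $M_n$.

$(a)$ If $n\geq 5$ or $\mathrm{char}\,K\neq 3$, then $\phi$ is tame if and only if $\chi(\phi)=0$, and $\chi$ induces an isomorphism $G/T\simeq\Lambda^2K^n$.

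$(b)$ If $n=4$ and $\mathrm{char}\,K=3$, then $\phi$ is tame if and only if $\chi(\phi)=0$ and $\theta(\phi)=0$, and $(\chi,\theta)$ induces an isomorphism $G/T\simeq\Lambda^2K^4\oplus K^5$.
\end{theorem}
\Proof In case $(a)$ we have $H=T$ by (A), and Theorem \ref{t2} applies. In case $(b)$, Lemma \ref{l3} shows that $H$ is the union of the cosets $S(\g)T$. By Theorem \ref{t3}, the restriction of $\theta$ to $H$ is surjective and has kernel $T$. Since $\chi$ is surjective and has kernel $H$, the homomorphism $(\chi,\theta)$ is surjective and has kernel $T$. $\Box$

\smallskip
Both invariants are computed by finitely many field operations and tests for zero. So over a computable field the tameness of an automorphism of $M_n$, $n\geq4$, is decidable. The theorem also shows that every commutator of $\mathrm{IA}$-automorphisms is tame.

\begin{corollary}\label{c1}
Let $n\geq 4$ and let $K$ be arbitrary. The automorphism $\exp(\ad\,z)$ is tame if and only if $(n-1)z_2=0$. In particular, all exponential automorphisms of lower degree $\geq 4$ are tame. If $n-1\neq 0$ in $K$, then every automorphism of $M_n$ is uniquely written as $\psi\exp(\ad\,z)$ with $\psi$ tame and $z\in L_2$.
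\end{corollary}
\Proof Combine Theorem \ref{main} with Theorems \ref{t1}$(c)$ and \ref{t3}. For the last statement note that $n-1=0$ in $K$ in the exceptional case. $\Box$

\begin{corollary}\label{c2}
Let $n\geq 4$ and let $\phi=(x_1+m,x_2,\ldots,x_n)$, $m\in M_n'$, be a Chein automorphism.

$(a)$ Outside the exceptional case, $\phi$ is tame if and only if the cubic component of $m$ is free of $x_1$.

$(b)$ In the exceptional case, $\phi$ is tame if and only if the cubic component of $m$ is free of $x_1$ and $\omega(y_im\eps_1)=0$ for $0\leq i\leq 4$. The automorphisms $C_1(c_{23}y_1y_4)$ and $C_1(c_{23}y_1^2y_4)$, of degrees $4$ and $5$, do not belong even to the group generated by $\TAut(M_4)$ and $\t$.
\end{corollary}
\Proof By Theorem \ref{t1}, the part of the cubic component of $m$ that contains $x_1$ is $[\chi(\phi),x_1]$. So the criteria follow from Theorem \ref{main} and (\ref{e7}). By (\ref{e7}), $\theta$ vanishes on the linear conjugates of $\t$ for reasons of degree. These conjugates and $T$ generate the group of all $\mathrm{IA}$-automorphisms in $\langle\TAut(M_4),\t\rangle$. The two listed automorphisms are of the form $S(\g)$ with $\g\neq0$. $\Box$

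\smallskip
An automorphism of $M_n$ is {\em stably tame} if its extension to some $M_k$, fixing $x_{n+1},\ldots,x_k$, is tame. Theorems \ref{t1} and \ref{main} give the following statement at once.

\begin{corollary}\label{c3}
Let $n\geq 2$ and let $K$ be arbitrary. An $\mathrm{IA}$-automorphism $\phi$ of $M_n$ is stably tame if and only if $\chi(\phi)=0$. In this case it is tame in $M_k$ for $k=\max\{n,5\}$.
\end{corollary}

The last corollary contrasts with the situation in rank $3$ \cite{KR}. For free metabelian nilpotent groups a statement of the same kind was proved by Gupta, Gupta, and Roman'kov \cite{GGR}.

\begin{corollary}\label{c4}
Let $n\geq 4$ and let $K$ be arbitrary. Every automorphism of $M_n$ agrees with a tame automorphism on $x_3,\ldots,x_n$. In particular, every primitive element of $M_n$ is the image of a primitive element of the free Lie algebra. The same statement for $x_2,\ldots,x_n$ is false.
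\end{corollary}
\Proof Let $G_0$ be the group of $\mathrm{IA}$-automorphisms fixing $x_3,\ldots,x_n$. We must show that the group $TG_0$ equals $G$. It contains $TQ_1=H$, so it is enough to check that $\chi(G_0)=L_2$. If $\{j,k\}\neq\{1,2\}$, choose $i\in\{1,2\}\setminus\{j,k\}$; then $C_i(\g c_{jk}y_i)\in G_0$ has invariant $\g[x_j,x_k]$. The automorphism $\exp(\ad\,\g[x_1,x_2])$ of $M_2$ extends to an element of $G_0$, and its invariant is $\g[x_1,x_2]$ by Theorem \ref{t1}.

An automorphism that agrees with $\phi=C_3(c_{12}y_3)$ on $x_2,\ldots,x_n$ has the form $\phi\, C_1(m)\a$ with $\a$ linear. The coefficient of $[x_1,x_2]$ in $\chi(\phi\, C_1(m))$ is $1$, so all these automorphisms are wild. $\Box$

\end{document}
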